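\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of cutoff for the shelf shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ottolini proved that a shelf shuffler with $m$ shelves mixes $n$ cards in total variation when $m$ is of order $n^{5/4}$, and they found the Gaussian cutoff profile up to an error $O(n^{-1/2})$. We give a short proof of their theorem, with the same error term. Comparing a deck of $n$ cards with a deck of $n-2$ cards in two ways shows that each additional valley multiplies the probability of a permutation by nearly $1-n(n-1)/(4m^2)$. The profile then follows from the normal approximation for the number of valleys of a uniform permutation. No closed formula for the law of the shuffle is needed.
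\end{abstract}

\maketitle

\section{Introduction}

A shelf shuffler is a casino machine that takes cards one by one from the bottom of a deck and sends each to the top or the bottom of the pile on one of $m$ shelves, all $2m$ options being equally likely. The piles are then stacked. Diaconis, Fulman and Holmes \cite{DFH} computed the law of the resulting permutation. They also showed that several passes through the machine amount to one pass through a machine with more shelves, so the mixing problem is to find how large $m$ must be for a deck of $n$ cards.

Chen and Ottolini \cite{CO} solved this problem in total variation, obtaining a counterpart of the theorem of Bayer and Diaconis \cite{BD} on riffle shuffles. The core of their proof is an asymptotic analysis of the sum of binomial coefficients that gives the law of the shuffle. In this note we show that the estimate they need comes from removing two cards from the deck, and that one approximation in $L^1$ then finishes the proof.

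\subsection{Main result}
Let $\nu_n$ be the uniform measure on the symmetric group $S_n$. The law $\nu_{n,m}$ of an $m$-shelf shuffle is defined as in \cite[Section 3.1]{DFH}. Give the cards $1,\dots,n$ independent uniform labels in $\{1,\dots,2m\}$ and sort them by label. Cards sharing an odd label are put in increasing order, and cards sharing an even label in decreasing order. Then $\nu_{n,m}$ is the law of the resulting list $\pi=(\pi_1,\dots,\pi_n)$. The labels $2s-1$ and $2s$ stand for the top and the bottom of shelf $s$. To undo the sort, one cuts the deck into $2m$ packets of multinomial sizes, reverses the even ones and interleaves them uniformly at random, so this agrees with the definition in \cite{CO}.

We write $\dtv(\nu_{n,m},\nu_n)=\frac12\sum_\pi|\nu_{n,m}(\pi)-\nu_n(\pi)|$, and $\Phi$ for the standard normal distribution function.

\begin{theorem}[Chen and Ottolini]\label{thm:main}
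Let $c>0$ and $m=\lfloor cn^{5/4}\rfloor$. As $n\to\infty$,
\[
\dtv(\nu_{n,m},\nu_n)=1-2\Phi\left(-\frac{1}{12c^2\sqrt{10}}\right)+O_c\left(\frac1{\sqrt n}\right).
\]
The error term is uniform for $c$ in compact subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
The main term is the total variation distance between two normal laws of variance one whose means differ by $1/(6c^2\sqrt{10})$, as in \cite[Remark 1]{CO}. In the arXiv statement of \cite[Theorem 1.1]{CO}, the minus sign inside $\Phi$ is missing through a misprint.
\end{remark}

\begin{remark}
By \cite[Corollary 4.2]{DFH}, making $r$ passes with $m_0$ shelves is the same as making one pass with $\frac12(2m_0)^r$ shelves. Fix $m_0$ and write $r=\frac54\log_{2m_0}n+\theta$. The theorem, with $c=\frac12(2m_0)^\theta$, shows that the distance after $r$ passes is
\[
1-2\Phi\left(-\frac{(2m_0)^{-2\theta}}{3\sqrt{10}}\right)+O\left(\frac1{\sqrt n}\right),
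\]
uniformly for bounded $\theta$. As the distance is nonincreasing in $r$, there is a cutoff at $\frac54\log_{2m_0}n$ with a window of constant size.
\end{remark}

\subsection{Related literature}
The problem was posed in \cite[Section 11.5]{DF}. That $\nu_{n,m}(\pi)$ is a nonincreasing function of the number of valleys of $\pi$ was proved in \cite[Theorem 3.1 and Corollary 3.3]{DFH}, using the enriched $P$-partitions of Stembridge \cite{St}; see also \cite{FP}. Tripathi \cite{Tr} rederived the law by cutting a permutation into blocks without valleys, and our Lemma \ref{lem:difference} starts from the same decomposition. A related count with bars appears in \cite{Li}, and a short proof of the monotonicity in \cite{Luo}.

The closest work is \cite{CO}, whose arXiv numbering we follow. We owe to it the idea that the shuffle is almost an exponential tilt of the uniform measure, as well as the use of the Bernoulli representation of Warren and Seneta \cite{WS}. The proof in \cite{CO} estimates ratios of binomial sums by trapping an auxiliary variable between two tilted binomials. It then traps the number of valleys between two further tilts, estimates their means and variances, applies a central limit theorem to each, and treats the tails separately.

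Our identity \eqref{eq:difference} is equivalent to one line of that computation, and it can also be read off the generating function in \cite[Theorem 3.1]{DFH}. The new step is to recognize its right side as the likelihood ratio of a smaller deck and to bound it by deleting cards. This replaces the asymptotic analysis in \cite[Lemma 2.1]{CO} by a few lines and gives explicit bounds. Consistency under the deletion of cards is itself well known, and is central to the work of Gnedin and Olshanski \cite{GO} on descents. The last step, an approximation of the likelihood ratio under the uniform measure, is the usual argument of local asymptotic normality \cite[Chapter 7]{vdV}. Tripathi \cite{Tr} makes a similar comparison with an exact tilt for asymmetric shelf shuffles; his cutoff theorem excludes the symmetric case treated here.

\subsection{Structure of the paper}
Section \ref{sec:valleys} concerns the number of valleys. In Section \ref{sec:ratio} we prove what we need about the shuffle, starting from its definition. In Section \ref{sec:uniform} we state the only outside results used in the proof: the theorem of Warren and Seneta on uniform permutations and the Berry--Esseen inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

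\section{Number of valleys}\label{sec:valleys}

A \emph{valley} of $\pi\in S_n$ is an index $j$ with $1<j<n$ and $\pi_{j-1}>\pi_j<\pi_{j+1}$. The number of valleys $v(\pi)$ takes every value from $0$ to $u_n\coloneqq\lfloor (n-1)/2\rfloor$.

\subsection{Monotonicity and ratio bounds}\label{sec:ratio}
In this subsection $m\ge1$ is arbitrary. It stays the same when the size of the deck changes, and we leave it out of the notation. Put
\[
\eps\coloneqq\frac{n(n-1)}{4m^2}.
\]
The first comparison between decks of $n$ and $n-2$ cards is an exact identity.

\begin{lemma}\label{lem:difference}
There are functions $L_n\colon\{0,\dots,u_n\}\to[0,\infty)$ such that $n!\,\nu_{n,m}(\pi)=L_n(v(\pi))$ for all $\pi\in S_n$. For $n\ge3$ and $1\le k\le u_n$, they satisfy
\begin{equation}\label{eq:difference}
L_n(k-1)-L_n(k)=\eps\,L_{n-2}(k-1).
\end{equation}
In particular, $L_n$ is nonincreasing.
\end{lemma}

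\begin{proof}
We count the labelings that produce $\pi$. The $m$ shelves cut $\pi$ into $m$ consecutive blocks, possibly empty. Each block increases and then decreases, that is, it has no valley. Conversely, a nonempty block without valleys arises on shelf $s$ from exactly two labelings: the cards before its maximum have label $2s-1$, those after it have label $2s$, and the maximum has either label.

Mark the cuts by $m-1$ bars. For $1\le i\le n-1$, let $b_i$ be the number of bars between $\pi_i$ and $\pi_{i+1}$, and let $b_0$ and $b_n$ count the bars at the two ends. There are $1+\#\{1\le i\le n-1:b_i>0\}$ nonempty blocks. None of them has a valley exactly when $b_{j-1}+b_j>0$ for every valley $j$ of $\pi$.

Two valleys are never adjacent, so these conditions concern $v(\pi)$ disjoint pairs among $b_1,\dots,b_{n-1}$. After permuting these coordinates, we find that $\pi$ is produced by $\Omega_n(v(\pi))$ labelings, where
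\[
\Omega_n(k)\coloneqq\sum_b 2^{\,1+\#\{1\le i\le n-1\,:\,b_i>0\}}
\]
and the sum is over all $b=(b_0,\dots,b_n)\in\mathbb Z_{\ge0}^{n+1}$ with total $m-1$ such that $b_{2i-1}+b_{2i}>0$ for $i=1,\dots,k$. This gives the first claim, with $L_n(k)\coloneqq n!\,\Omega_n(k)/(2m)^n$.

The vectors counted in $\Omega_n(k-1)$ but not in $\Omega_n(k)$ are those with $b_{2k-1}=b_{2k}=0$. Erasing these two zeros is a weight-preserving bijection onto the vectors counted in $\Omega_{n-2}(k-1)$. Hence $\Omega_n(k-1)-\Omega_n(k)=\Omega_{n-2}(k-1)$, and multiplying by $n!/(2m)^n$ gives \eqref{eq:difference}.
\end{proof}

The second comparison shows that the factor $L_{n-2}(k-1)$ in \eqref{eq:difference} is an average of nearby values of $L_n$.

\begin{lemma}\label{lem:ratio}
Suppose that $n\ge3$ and $\eps<1$. Then $L_n$ is positive, and for $1\le k\le u_n$,
\begin{equation}\label{eq:ratio}
1-\eps\le\frac{L_n(k)}{L_n(k-1)}\le1-\eps(1-\eps)^2.
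\end{equation}
\end{lemma}

\begin{proof}
The relative order of the cards $1,\dots,n-2$ is determined by their own labels, so it has law $\nu_{n-2,m}$. Taking $\tau\in S_{n-2}$ with $k-1$ valleys, we get
\begin{equation}\label{eq:average}
L_{n-2}(k-1)=\frac{1}{n(n-1)}\sum_{\pi}L_n(v(\pi)),
\end{equation}
where $\pi$ runs over the $n(n-1)$ permutations obtained by inserting $n-1$ and then $n$ into $\tau$. Inserting a new largest card destroys no valley and creates at most one, since only its larger (or only) neighbor can become a new valley. Thus $k-1\le v(\pi)\le k+1$ in \eqref{eq:average}.

Since $L_n$ is nonincreasing, each $L_n(v(\pi))$ is at most $L_n(k-1)$. So \eqref{eq:difference} gives $L_n(k)\ge(1-\eps)L_n(k-1)$ for every $k$. This proves the lower bound, and also positivity, because $L_n(0)=\max L_n>0$. Applying the lower bound at most twice, we see that each $L_n(v(\pi))$ is at least $(1-\eps)^2L_n(k-1)$. Now \eqref{eq:difference} gives the upper bound.
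\end{proof}

\subsection{On the uniform measure}\label{sec:uniform}
Let $V_n=v(\pi)$ with $\pi$ distributed according to $\nu_n$, and let $n\ge4$. Warren and Seneta \cite{WS} showed that the generating polynomial of $V_n$ has only real roots. Equivalently, $V_n$ is distributed as a sum of at most $n$ independent Bernoulli variables $X_i$, with parameters $p_i$, say. They also give
\[
\mu_n\coloneqq\Ex V_n=\frac{n-2}{3},\qquad \sigma_n^2\coloneqq\Var(V_n)=\frac{2(n+1)}{45}.
\]
(Their results are stated for peaks, which the map $\pi_i\mapsto n+1-\pi_i$ exchanges with valleys.) We use two standard consequences for $W_n\coloneqq(V_n-\mu_n)/\sigma_n$.

\begin{lemma}\label{lem:normal}
With absolute implied constants, for all real $x$ and $t$,
\begin{align}
\Pr(W_n\le x)&=\Phi(x)+O(n^{-1/2}),\label{eq:BE}\\
\log\Ex e^{tW_n}&=t^2/2+O(|t|^3n^{-1/2}).\label{eq:mgf}
\end{align}
\end{lemma}

\begin{proof}
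The Berry--Esseen inequality \cite[Section XVI.5]{Fe} bounds the error in \eqref{eq:BE} by an absolute constant times $\sigma_n^{-3}\sum_i\Ex|X_i-p_i|^3\le\sigma_n^{-1}$. For \eqref{eq:mgf}, the third derivative of $s\mapsto\log\Ex e^{sX_i}$ is $q(1-q)(1-2q)$, where $q=p_ie^s/(1-p_i+p_ie^s)\in[0,1]$, so it has absolute value at most $1$. Taylor's formula at $s=t/\sigma_n$, summed over $i$, gives $|\log\Ex e^{tW_n}-t^2/2|\le n|t|^3/(6\sigma_n^3)$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We show that the likelihood ratio of the shuffle is close in $L^1$ to that of a normal shift.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n$ large. All constants below depend only on a compact subset of $(0,\infty)$ containing $c$. Write $L=L_n(V_n)$ and $W=W_n$. By Lemma \ref{lem:difference},
\[
\Ex L=1,\qquad \dtv(\nu_{n,m},\nu_n)=\Ex(1-L)_+ .
\]
For $m=\lfloor cn^{5/4}\rfloor$ we have $\eps=O(n^{-1/2})$ and
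\[
\eps\sigma_n=\frac{n(n-1)}{4m^2}\sqrt{\frac{2(n+1)}{45}}=a+O(n^{-1}),\qquad a\coloneqq\frac1{6c^2\sqrt{10}}.
\]

Extend $\log L_n$ to the interval $[0,u_n]$ by linear interpolation. By Lemma \ref{lem:ratio}, all its slopes are $-\eps+O(\eps^2)=(-a+O(n^{-1/2}))/\sigma_n$. Comparing its values at $V_n$ and at $\mu_n$, and setting $\kappa=1/L_n(\mu_n)$, we obtain
\[
\kappa L=e^{-aW+R},\qquad |R|\le Cn^{-1/2}|W|,
\]
for some constant $C$. Once $Cn^{-1/2}\le1$, this implies
\[
|\kappa L-e^{-aW}|\le|R|\,e^{a|W|+|R|}\le Cn^{-1/2}e^{(a+2)|W|}.
\]
The expectation of $e^{(a+2)|W|}$ is bounded, by \eqref{eq:mgf} with $t=\pm(a+2)$. Therefore
\begin{equation}\label{eq:unnormalized}
\Ex|\kappa L-e^{-aW}|=O(n^{-1/2}).
\end{equation}
Since $\Ex L=1$, it follows from \eqref{eq:unnormalized} and \eqref{eq:mgf} that $\kappa=\Ex e^{-aW}+O(n^{-1/2})=e^{a^2/2}+O(n^{-1/2})$. We may thus replace $\kappa$ by $e^{a^2/2}$ in \eqref{eq:unnormalized}, which yields
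\begin{equation}\label{eq:L1}
\Ex\bigl|L-e^{-aW-a^2/2}\bigr|=O(n^{-1/2}).
\end{equation}

Let $h(x)=(1-e^{-ax-a^2/2})_+$. By \eqref{eq:L1}, we have $\dtv(\nu_{n,m},\nu_n)=\Ex h(W)+O(n^{-1/2})$. The function $h$ is continuous and rises monotonically from $0$ to $1$, so $\Ex h(W)=\int\Pr(W>x)\,dh(x)$. By \eqref{eq:BE}, replacing $W$ with a standard normal variable changes this integral by $O(n^{-1/2})$. Finally, with $\varphi=\Phi'$,
\[
\int_{\mathbb R}h(x)\varphi(x)\,dx=\int_{-a/2}^\infty\bigl(\varphi(x)-\varphi(x+a)\bigr)\,dx=1-2\Phi\left(-\frac a2\right).
\]
As $a/2=1/(12c^2\sqrt{10})$, the theorem is proved.
\end{proof}

\end{document}
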